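# A short proof of Jiang's theorem on the Riesz transform on manifolds with ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a doubling manifold with a Gaussian heat kernel upper bound and a Poincaré inequality outside a compact set. Jiang proved that, for $p$ between $2$ and the lower volume exponent, three properties are equivalent: $L^p$ boundedness of the Riesz transform, the $L^p$ gradient bound for the heat semigroup, and the $L^p$ gradient bound for harmonic functions. We give a short proof. It passes directly from harmonic functions to the Riesz transform at the same exponent, by a covering argument with a logarithmic gain.

## 1. Introduction

Let $M$ be a complete, connected, non-compact Riemannian manifold, with distance $d$, measure $\mu$, Laplace–Beltrami operator $L\ge0$ and heat kernel $p_t$. Balls are open, $V(x,r)=\mu(B(x,r))$, and $r$ denotes the radius of the ball $B$ under discussion. Functions are real-valued. We write $u_B$ for the mean of $u$ on $B$, and
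$$[\phi]_{q,B}=\Big(\frac1{\mu(B)}\int_B|\phi|^q\,d\mu\Big)^{1/q}.$$

Fix a compact set $M_0$ and a point $o\in M_0$. The hypotheses are:

- $(D)$: $V(x,2r)\le CV(x,r)$ for all $x$ and $r$.
- $(UE)$: $p_t(x,y)\le C\,V(x,\sqrt t)^{-1}e^{-c\,d(x,y)^2/t}$ for all $x,y,t$.
- $(P_2^E)$: $[u-u_B]_{2,B}\le Cr[\nabla u]_{2,B}$ whenever $2B\cap M_0=\emptyset$ and $u\in C^1(\bar B)$.
- $(RD_n)$: $V(o,R)\ge c(R/r)^nV(o,r)$ for $1\le r\le R$.

The three properties are:

- $(R_p)$: $\|\nabla L^{-1/2}f\|_p\le C\|f\|_p$ for all $f\in L^2\cap L^p$.
- $(G_p)$: $\|\nabla e^{-tL}f\|_p\le Ct^{-1/2}\|f\|_p$ for all $f\in L^2\cap L^p$ and $t>0$.
- $(RH_p)$: $[\nabla h]_{p,B}\le Cr^{-1}[h]_{1,2B}$ for every ball $B$ and every $h$ harmonic on $3B$.

**Theorem** (Jiang [J, Theorem 1.5]). *Assume $(D)$, $(UE)$, $(P_2^E)$ and $(RD_n)$, and let $2<p<n$. Then $(R_p)$, $(G_p)$ and $(RH_p)$ are equivalent.*

Jiang's statement also names an upper volume exponent $N$. Such an exponent exists by $(D)$, and its value plays no role in this theorem.

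### Earlier work

Under $(D)$ and the Poincaré inequality on all balls, Auscher, Coulhon, Duong and Hofmann [ACDH] proved that $(G_q)$ implies $(R_p)$ for $2<p<q$. Coulhon, Jiang, Koskela and Sikora [CJKS] obtained the equivalence at a fixed exponent in that setting. They also proved $(G_p)\Leftrightarrow(RH_p)$ under $(D)$, $(UE)$ and a local Poincaré inequality.

Jiang's proof is the only one I know of the theorem above. Its hard direction is the chain
$$(RH_p)\Rightarrow(RH_{p+\varepsilon})\text{ on the ends}\Rightarrow(RH_{p+\varepsilon})\Rightarrow(G_{p+\varepsilon})\Rightarrow(R_p).$$
The first step uses Gehring's lemma, and the second is a gluing argument. The third is quoted from [CJKS], where it rests on gradient estimates for the Poisson equation. The fourth uses two off-diagonal lemmas of [ACDH], a global Poincaré inequality with polynomial loss, and separate good-$\lambda$ inequalities for small and large balls.

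Three recent papers are related.

- Chen, Jiang, Li and Li [CJLL] prove $(R_p)$ for $1<p\le2$ on all complete non-compact manifolds.
- Chen, Duong, Li and Yan [CDLY] prove $(R_p)$ for all $2<p<\infty$ when $|\nabla e^{-tL}f|^2\le Ce^{-tL}|\nabla f|^2$. That hypothesis fails on $\mathbb R^n\#\mathbb R^n$, the model case here.
- He [H, Theorem A] bounds $\|\nabla u\|_p$ by $C(\|\sqrt Lu\|_p+\|u/\rho\|_p)$ for a Lipschitz scale $\rho$ with $\mathrm{Ric}\ge-C\rho^{-2}$. The proof uses a local singular integral theorem, the reverse Riesz inequality and the Hodge projection. Scales defined by local Poincaré and reverse Hölder inequalities also appear there, with Gehring's lemma supplying the gain in exponent [H, §2.1].

### What is new

The contribution is a direct proof of $(RH_p)\Rightarrow(R_p)$ that replaces the whole chain above. It rests on two points.

1. Lemma 1 is a real-variable inequality that loses nothing in the exponent. Therefore $(RH_p)$ never has to be improved.
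2. Lemma 2 approximates $u$ on each ball by a harmonic function, with an error controlled directly by $\sqrt Lu$. Therefore no estimate for the gradient of the heat kernel is needed, and no result about $p<2$.

We also prove the other two implications. No result of [J], [ACDH], [CJKS] or the three recent papers is used. Section 5 obtains the other characterizations in [J] by small changes to the same argument.

Several ideas come from elsewhere. Comparison with harmonic functions on balls is the method of Caffarelli–Peral [CP], Shen [Sh] and Auscher–Coulhon [AC], whose real-variable theorems lose in the exponent. The logarithm in Lemma 1 arises as in Stein's $L\log L$ theorem [St1], a mechanism that also underlies Gehring's lemma [Ge]. Hardy inequalities are used for Riesz-type estimates in [DR] and [H], and the time splitting in Lemma 4 follows [J, Lemma 3.3]. The use of the wave equation for $(G_p)\Rightarrow(RH_p)$ is due to [CJKS].

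## 2. Standard facts

From now on $(D)$ and $(UE)$ hold.

**Doubling.** Since $M$ is connected and unbounded, there are $0<\kappa\le\nu$ with
$$c(R/r)^\kappa\le V(x,R)/V(x,r)\le C(R/r)^\nu\qquad(0<r\le R).$$
The lower bound follows by iteration from the fact that $3B\setminus B$ contains a ball of radius $r$. In particular $\mu(M)=\infty$, so $L$ has trivial kernel in $L^2$.

Put $\mathcal M_q\phi(x)=\sup_{B\ni x}[\phi]_{q,B}$ and $\mathcal M=\mathcal M_1$. These maximal functions are lower semicontinuous, and $\mathcal M_q$ is bounded on $L^p$ for $p>q$. For this and the $5r$-covering lemma, see [Hei, Chapters 1–2].

**Two consequences of $(UE)$.** Summing the Gaussian over dyadic annuli gives, for $a\ge0$,
$$e^{-tL}|f|(x)\le Ce^{-ca^2/t}\mathcal Mf(x)\qquad\text{if }f=0\text{ on }B(x,a).\tag{1}$$
Bounding the kernel on $B\times B$ by its supremum gives
$$\langle e^{-tr^2L}v,v\rangle\le C\,(t^{-\kappa/2}+t^{-\nu/2})\,\frac{\|v\|_1^2}{\mu(B)}\qquad\text{if }v\in L^2\text{ vanishes off }B.\tag{2}$$

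**Spectral theory.** The domain of $\sqrt L$ is $H^1(M)$, and $\|\sqrt Lv\|_2=\|\nabla v\|_2$. The Riesz transform is the $L^2$ isometry that sends $\sqrt Lv$ to $\nabla v$. For $v\in H^1(M)$ we have, as improper integrals in $L^2$,
$$\sqrt Lv=\frac1{2\sqrt\pi}\int_0^\infty(v-e^{-tL}v)\frac{dt}{t^{3/2}},\qquad v=\frac1{\sqrt\pi}\int_0^\infty e^{-tL}\sqrt Lv\,\frac{dt}{\sqrt t}.\tag{3}$$
The operators $e^{-tL}$ and $e^{-t\sqrt L}$ are contractions on every $L^p$. Let
$$\mathcal D_p=\{v\in\operatorname{Dom}L:\ v,\,Lv\in L^p\}.$$
For $v\in\mathcal D_p$ we have $\|v-e^{-tL}v\|_p\le\min(2\|v\|_p,\,t\|Lv\|_p)$. So (3) gives
$$\|\sqrt Lv\|_p^2\le C\|v\|_p\|Lv\|_p.\tag{4}$$

**Three classical theorems.** These hold on every complete manifold, for $1<p<\infty$.

- *Analyticity* [St2, Chapter III]: $\|Le^{-tL}f\|_p\le C_pt^{-1}\|f\|_p$.
- *Finite propagation speed* [CGT]: $\cos(t\sqrt L)v$ is supported within distance $|t|$ of the support of $v$.
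- *Core property* [Str, §3]: for $v\in\mathcal D_p$ there are $v_k\in C_c^\infty(M)$ with $v_k\to v$ and $Lv_k\to Lv$ in $L^p$.

## 3. Four lemmas

**Lemma 1 (logarithmic gain).** *Let $1<p<\infty$ and let $F,G,g\ge0$ be measurable. Suppose that $F$ is bounded with bounded support, that $G\in L^p$ is lower semicontinuous, and that $F\le G$. Suppose also that on each ball $B$ there are functions $H,W\ge0$ with*
$$F\le H+W\ \text{ on }B,\qquad[H]_{p,B}\le\inf_BG,\qquad[W]_{1,B}\le\inf_Bg.$$
*Then for every $K>1$,*
$$\|F\|_p^p\le\frac C{\log K}\|G\|_p^p+K^{p^2}\|g\|_p^p,$$
*where $C$ depends only on $p$ and the doubling constant.*

*Proof.* Let $E=\{F>K^pg\}$. The integral of $F^p$ off $E$ is at most $K^{p^2}\|g\|_p^p$. For $\lambda>0$ put
$$E_\lambda=E\cap\{\lambda<F\le K\lambda\},\qquad\Omega_\lambda=\{G>\lambda\}.$$
The set $\Omega_\lambda$ is open and contains the bounded set $E_\lambda$. It has finite measure, so it is not all of $M$.

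Apply the covering lemma to the balls $B(x,d(x,M\setminus\Omega_\lambda))$ with $x\in E_\lambda$. It gives disjoint balls $B_i\subset\Omega_\lambda$ from this family such that the $5B_i$ cover $E_\lambda$. Each $5B_i$ contains a point where $G\le\lambda$, and at its centre $g\le K^{1-p}\lambda$.

Take $H,W$ for the ball $5B_i$. At each point of this ball, $F\le2H$ or $F\le2W$. Hence
$$\int_{E_\lambda\cap5B_i}F^p\,d\mu\le\int_{5B_i}\big(2^pH^p+2(K\lambda)^{p-1}W\big)\,d\mu\le(2^p+2)\lambda^p\mu(5B_i).$$
Summing over $i$ gives, with $C$ independent of $K$,
$$\int_{E_\lambda}F^p\,d\mu\le C\lambda^p\mu(\Omega_\lambda).\tag{5}$$
Integrate (5) against $d\lambda/\lambda$. A point $x\in E$ lies in $E_\lambda$ exactly when $F(x)/K\le\lambda<F(x)$. So we obtain $\log K\int_EF^p\,d\mu\le C\|G\|_p^p$. ∎

**Lemma 2 (harmonic replacement).** *Let $u\in H^1(M)$ and $f=\sqrt Lu$. For each ball $B$ there is $w\in H_0^1(B)$ such that $u-w$ is harmonic on $B$ and*
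$$r^{-1}\|w\|_2+\|\nabla w\|_2\le C\|\mathcal Mf\|_{L^2(2B)}.$$

*Proof.* Since $1\le e^{-s}+s$, every $w\in H_0^1(B)$ satisfies
$$\|w\|_2^2\le\langle e^{-tr^2L}w,w\rangle+tr^2\|\nabla w\|_2^2.$$
By (2) and Cauchy–Schwarz, the first term on the right is at most $\frac12\|w\|_2^2$ when $t$ is a large constant. This gives the familiar inequality
$$\|w\|_2\le Cr\|\nabla w\|_2.\tag{6}$$
By the Riesz representation theorem, there is then $w\in H_0^1(B)$ with $\langle\nabla w,\nabla\phi\rangle=\langle\nabla u,\nabla\phi\rangle$ for all $\phi\in H_0^1(B)$. Thus $u-w$ is harmonic on $B$, and
$$\|\nabla w\|_2^2=\langle\nabla u,\nabla w\rangle=\langle f,\sqrt Lw\rangle.$$

Write $f=f_1+f_2$ with $f_1=f\mathbf 1_{2B}$. Then $|\langle f_1,\sqrt Lw\rangle|\le\|f\|_{L^2(2B)}\|\nabla w\|_2$. Since $\langle f_2,w\rangle=0$, formulas (3) and (1) give
$$|\langle f_2,\sqrt Lw\rangle|\le\int_0^\infty\langle e^{-tL}|f_2|,|w|\rangle\frac{dt}{t^{3/2}}\le C\langle\mathcal Mf,|w|\rangle\int_0^\infty e^{-cr^2/t}\frac{dt}{t^{3/2}}\le\frac Cr\|\mathcal Mf\|_{L^2(B)}\|w\|_2.$$
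Now use (6) and $|f|\le\mathcal Mf$ a.e. ∎

The remaining two lemmas involve the weight $\rho(x)=1+d(x,o)$.

**Lemma 3 (Poincaré inequality with an error term).** *Assume $(P_2^E)$. For every ball $B$ and every $u\in C^\infty(M)$,*
$$r^{-1}[u-u_B]_{1,B}\le C[\nabla u]_{2,B}+C[u/\rho]_{1,B}.$$

*Proof.* Call $B=B(x,r)$ *admissible* if $r\le\delta\rho(x)$, where $\delta\le1/6$ is fixed below.

Suppose that $B$ is admissible and $3B$ meets $M_0$. Then $\rho(x)\le1+\operatorname{diam}M_0+\rho(x)/2$. Hence $\rho(x)\le R_0:=2+2\operatorname{diam}M_0$ and $r\le\delta R_0$. By compactness we can fix $\delta$ so small that, for all such balls, normal coordinates identify $3B$ with a Euclidean ball and distort the metric by at most a factor $2$. The Euclidean Poincaré inequality then applies to $B$.

On every other admissible ball, $(P_2^E)$ applies. So on admissible balls the inequality holds without its last term.

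If $B$ is not admissible, then $\rho\le(3+1/\delta)r$ on $3B$. Therefore $[u-u_B]_{1,B}\le2[u]_{1,B}\le Cr[u/\rho]_{1,B}$. ∎

**Lemma 4 (Hardy inequality).** *Assume $(RD_n)$ and $1<p<n$. Then $\|u/\rho\|_p\le C\|\sqrt Lu\|_p$ for $u\in C_c^\infty(M)$.*

*Proof.* By (3), it suffices to bound the sublinear operator
$$Tf(x)=\frac1{\rho(x)}\int_0^\infty e^{-tL}|f|(x)\frac{dt}{\sqrt t}$$
on $L^p$. Let $1<s<n$ and write $\rho=\rho(x)$. For $t\ge\rho^2$ we have $B(o,\sqrt t)\subset B(x,2\sqrt t)$. Jensen's inequality, $(UE)$, $(D)$ and $(RD_n)$ therefore give
$$e^{-tL}|f|(x)\le\frac{C\|f\|_s}{V(x,\sqrt t)^{1/s}}\le C\Big(\frac\rho{\sqrt t}\Big)^{n/s}\frac{\|f\|_s}{V(o,\rho)^{1/s}}.$$
For $t\le\rho^2$, use (1) with $a=0$. Since $n/s>1$, integration yields
$$Tf(x)\le C\mathcal Mf(x)+C_s\,V(o,\rho(x))^{-1/s}\|f\|_s.$$
The set $\{x:V(o,\rho(x))<b\}$ lies in a union of concentric balls of measure less than $b$, so its measure is at most $b$. Hence $T$ is of weak type $(s,s)$ for every $s\in(1,n)$. Marcinkiewicz interpolation finishes the proof. ∎

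## 4. Proof of the theorem

### 4.1. $(RH_p)\Rightarrow(R_p)$

Let $u\in C_c^\infty(M)$ and $f=\sqrt Lu$. By (4), $f\in L^p$. For a large constant $A$, put
$$F=|\nabla u|,\qquad g=A\,\mathcal M_2\mathcal Mf,\qquad G=A\big(\mathcal M_2F+\mathcal M(u/\rho)+\mathcal M_2\mathcal Mf\big).$$
The function $G$ is lower semicontinuous, and $G\ge F$ because $F$ is continuous. Since $2<p<n$, the maximal theorem and Lemma 4 give
$$\|g\|_p\le C\|f\|_p,\qquad\|G\|_p\le C(\|F\|_p+\|f\|_p).\tag{7}$$

Given a ball $B$, apply Lemma 2 on $3B$. This writes $u=h+w$, where $h$ is harmonic on $3B$ and
$$[\nabla w]_{2,B}+r^{-1}[w]_{2,2B}\le C[\mathcal Mf]_{2,6B}.\tag{8}$$
Apply $(RH_p)$ to $h-u_{2B}$, and then use Lemma 3 and (8):
$$[\nabla h]_{p,B}\le\frac Cr\big([u-u_{2B}]_{1,2B}+[w]_{1,2B}\big)\le C\big([F]_{2,2B}+[u/\rho]_{1,2B}+[\mathcal Mf]_{2,6B}\big).$$
So $H=|\nabla h|$ and $W=|\nabla w|$ satisfy the hypotheses of Lemma 1, for an $A$ independent of $u$ and $B$. By that lemma and (7),
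$$\|F\|_p^p\le\frac C{\log K}\big(\|F\|_p^p+\|f\|_p^p\big)+CK^{p^2}\|f\|_p^p.$$
Choose $K$ with $\log K=2C$. Since $\|F\|_p<\infty$, we conclude that
$$\|\nabla u\|_p\le C\|\sqrt Lu\|_p\qquad(u\in C_c^\infty(M)).\tag{9}$$

It remains to pass to the operator $\nabla L^{-1/2}$. By the core property and (4), inequality (9) extends to $u\in\mathcal D_p$. Given $f\in C_c^\infty(M)$ and $\varepsilon>0$, let
$$u_\varepsilon=(\varepsilon+\sqrt L)^{-1}f=\int_0^\infty e^{-\varepsilon t}e^{-t\sqrt L}f\,dt.$$
This resolvent commutes with $L$ and has $L^p$ norm at most $1/\varepsilon$. Thus $u_\varepsilon\in\mathcal D_p$, and
$$\|\nabla u_\varepsilon\|_p\le C\|\sqrt Lu_\varepsilon\|_p=C\|f-\varepsilon u_\varepsilon\|_p\le2C\|f\|_p.$$
As $\varepsilon\to0$ we have $\sqrt Lu_\varepsilon\to f$ in $L^2$, and hence $\nabla u_\varepsilon\to\nabla L^{-1/2}f$ in $L^2$. Fatou's lemma gives $(R_p)$ for $f\in C_c^\infty(M)$. Density gives it for $f\in L^2\cap L^p$.

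### 4.2. $(R_p)\Rightarrow(G_p)$

By $(R_p)$, (4) and analyticity,
$$\|\nabla e^{-tL}f\|_p\le C\|\sqrt Le^{-tL}f\|_p\le Ct^{-1/2}\|f\|_p.$$

### 4.3. $(G_p)\Rightarrow(RH_p)$

Let $h$ be harmonic on $3B$. Put $v=\chi h$, where $\chi\in C_c^\infty(2B)$, $0\le\chi\le1$, and $\chi=1$ on $\frac32B$. Then $Lv=0$ on $\frac32B$. The identity
$$\cos(t\sqrt L)v=v-\int_0^t(t-s)\cos(s\sqrt L)Lv\,ds$$
and finite propagation speed show that $\cos(t\sqrt L)v=h$ on $B$ for $0\le t<r/2$.

Fix $\varphi\in C_c^\infty(0,\frac12)$ with integral $1$. Then $\Phi(\xi)=\int\varphi(t)\cos(t\xi)\,dt$ is a Schwartz function. Set
$$z=\Phi(r\sqrt L)v,\qquad k=(1+r^2L)z.$$
By the preceding paragraph, $z=h$ on $B$. By finite propagation speed, $z$ and hence $k$ are supported in $3B$. Since $z=\int_0^\infty e^{-t}e^{-tr^2L}k\,dt$, condition $(G_p)$ gives
$$\|\nabla h\|_{L^p(B)}\le\|\nabla z\|_p\le\frac Cr\|k\|_p\le\frac Cr\mu(B)^{1/p}\|k\|_\infty.\tag{10}$$

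To bound $k$, let $J=(1+r^2L)^{-\nu/2}$. If $\psi\in L^2$ vanishes off $3B$, then (2) gives
$$\|J\psi\|_2^2=\frac1{\Gamma(\nu)}\int_0^\infty t^{\nu-1}e^{-t}\langle e^{-tr^2L}\psi,\psi\rangle\,dt\le\frac{C\|\psi\|_1^2}{\mu(B)}.$$
The function $(1+\xi^2)^{\nu+1}\Phi(\xi)$ is bounded. So, by the spectral theorem,
$$|\langle k,\psi\rangle|\le C\|Jv\|_2\|J\psi\|_2\le\frac{C\|v\|_1\|\psi\|_1}{\mu(B)}.$$
Hence $\|k\|_\infty\le C[h]_{1,2B}$, and (10) becomes $(RH_p)$. This proves the theorem. ∎

## 5. The other characterizations in [J]

This section is not needed for the theorem. Note that §§4.2–4.3 and the density argument in §4.1 use only $(D)$ and $(UE)$.

**Corollary 1** ([J, Theorem 1.8]). *Under the hypotheses of the theorem, $(R_p)$ holds if and only if $(RH_p)$ holds for the balls with $3B\cap M_0=\emptyset$.*

*Proof.* Necessity follows from the theorem. For sufficiency, interior elliptic estimates in normal coordinates give $(RH_p)$ on the admissible balls for which $3B$ meets $M_0$. So §4.1 applies to every admissible ball.

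If $B$ is not admissible, then $\rho\le Cr$ on $3B$. Caccioppoli's inequality $[\nabla h]_{2,B}\le Cr^{-1}[h]_{2,2B}$ and (8) then give
$$[F]_{2,B}\le C[u/\rho]_{2,2B}+C[\mathcal Mf]_{2,6B}.$$
On such balls take $H=0$ and $W=F$, and add $A\mathcal M_2(u/\rho)$ to $g$. By Lemma 4, (7) still holds, and the proof ends as before. ∎

**Corollary 2** ([J, Corollary 1.9]). *Under the hypotheses of the theorem, $(R_p)$ implies $(R_s)$ for some $s\in(p,n)$.*

*Proof.* By the theorem $(RH_p)$ holds, so (5) holds for the functions of §4.1. Integrating it against $\lambda^{s-p}\,d\lambda/\lambda$ gives
$$\|F\|_s^s\le\frac{CK^{s-p}}{\log K}\|G\|_s^s+K^{ps}\|g\|_s^s.$$
The bounds (7) hold in $L^s$, uniformly for $p\le s\le(p+n)/2$. Choose $K$ large, then choose $s>p$ in this range with $K^{s-p}\le2$, and conclude as in §4.1. ∎

**Corollary 3** (the equivalence in [J, Theorem 1.11]). *Assume $(D)$, $(UE)$, $(P_2^E)$, and $V(x,R)\le C(R/r)^NV(x,r)$ for all $x$ and $1\le r\le R$. Then $(R_p)$, $(G_p)$ and $(RH_p)$ are equivalent for $\max(N,2)<p<\infty$.*

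*Proof.* Fix $q$ with $\max(N,2)<q<p$. It suffices to find, for each $u\in C_c^\infty(M)$, a constant $a$ with
$$|u-a|\le C\rho\,\mathcal M_qF.$$
We can then apply Lemma 3 to $u-a$ and use $(u-a)/\rho$ in the definition of $G$, and (7) holds without Lemma 4.

We use the chain argument of [J, Theorem 2.3]. Let $B_y=B(y,\delta\rho(y))$, and let $m(y)$ be the mean of $u$ on $\frac14B_y$. Suppose $d(y,z)\le\delta\rho(y)/4$ and $\rho(y)\le\rho(x)$. Then $\frac14B_z\subset B_y$ and $x\in B(y,2\rho(x))$. The Poincaré inequality on the admissible ball $B_y$ and the volume bound give
$$|m(y)-m(z)|\le C\rho(y)[F]_{q,B_y}\le C\rho(y)^{1-N/q}\rho(x)^{N/q}\mathcal M_qF(x).$$
Sum this along the points $y_j$ of a minimizing geodesic from $o$ to $x$ defined by $\rho(y_j)=\min\{(1+\delta/4)^j,\rho(x)\}$, stopping at $x$. Since $q>N$, we get $|m(o)-m(x)|\le C\rho(x)\mathcal M_qF(x)$. The Poincaré inequality on the balls $2^{-j}B_x$ gives the same bound for $|u(x)-m(x)|$. Take $a=m(o)$. ∎
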